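\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Least-action nucleation of solid helium with arbitrary shape and vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vortex-loops created by a growing nucleus have been proposed as the reason why solid $^4$He nucleates from the superfluid at overpressures of a few mbar.
We decide this question within sharp-interface, incompressible hydrodynamics, by minimizing over all shapes of the nucleus and all flows of the liquid.
For a solid that is at rest or moves as one rigid body, we prove that the least tunneling action at every energy is exactly that of the spherical, vortex-free path of Lifshitz and Kagan.
Any other motion of the solid can gain at most 13\%.
The proof rests on a new sharp isoperimetric inequality for the field energy outside a uniformly charged body.
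On a wall of any roughness, with contact angle $\theta>90^\circ$, the zero-temperature action is at least $\cos^4\theta$ times its bulk value.
Self-generated vortices therefore assist neither thermal nor quantum nucleation.
\end{abstract}

\maketitle

\section{Introduction}

Superfluid $^4$He freezes far more easily than theory allows.
Crystals appear at an overpressure $\delta P$ of $5$--$20$ mbar, with activation energies of tens of Kelvin \cite{ruutu,sasaki}.
In homogeneous nucleation theory a solid sphere of radius $R$ costs
\begin{equation}
F(R)=4\pi\sigma R^2-\frac{4\pi}{3}\Delta G\,R^3 ,
\label{F}
\end{equation}
where $\sigma$ is the surface tension, $\Delta G=\epsilon\,\delta P$, and $\epsilon=(\rho_s-\rho_l)/\rho_l\simeq0.1$ is the relative density difference of solid and liquid.
This energy vanishes at $R_0=3\sigma/\Delta G$.
Its maximum $\Delta E=16\pi\sigma^3/3\Delta G^2$ lies at $R_c=2R_0/3$, and exceeds $10^8$ K at these pressures.
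The discrepancy is usually blamed on seeds or impurities at the walls \cite{ruutu,bms}.

Gov \cite{gov} suggested a hydrodynamic origin instead.
The denser solid draws in liquid as it grows, and vortex-loops formed in this flow would pay for the surface energy.
With an adjustable core radius, his phenomenological model gives barriers within a factor of about 3 of the data.

The standard dynamical theory cannot test such a proposal, since it assumes a sphere and a radial flow from the outset.
Lifshitz and Kagan (LK) \cite{lk} showed that this flow gives the sphere a mass $M(R)=4\pi\rho_l\epsilon^2R^3$.
The tunneling probability at energy $E$ is then $\exp(-S_{LK}/\hbar)$, with
\begin{align}
S_{LK}(E)&=2\int_0^{R_0}\sqrt{2M(R)\,[F(R)-E]_+}\;dR ,
\label{slk}\\
S_0\equiv S_{LK}(0)&=\frac{5\sqrt2\,\pi^2}{16}\,|\epsilon|\sqrt{\rho_l\sigma}\,R_0^{7/2},
\label{s0}
\end{align}
where $[x]_+=\max(x,0)$.
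Later work added a wall \cite{uwaha}, dissipation and compressibility \cite{bd}, again for a prescribed shape.
A trial path only bounds the least action from above, so a much cheaper route is not excluded.

For a relativistic scalar field the optimality of the symmetric path was proved by Coleman, Glaser and Martin \cite{cgm}, by symmetrization.
That method does not carry over to a liquid.
The least kinetic energy needed for a given rate of volume growth is inversely proportional to the capacitance of the nucleus, so the sphere is the \emph{heaviest} shape of given volume.
For example, a distant satellite of radius $b\ll R$ lowers this inertia by a fraction $b/R$, and raises the area only by $b^2/R^2$.
We know of no earlier proof that the LK path wins this competition.

Here we show that it does, with any vortices allowed.
This replaces the estimates of Ref.~\cite{gov} by an exact result with no free parameter, and reverses their conclusion.
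The thermal case (section II) is elementary.
The new results are the least-action theorem of section III and the geometric inequality behind it (section IV).
We use both a result and a method from the recent solution of the liquid drop problem by Chodosh and Gianocca \cite{cg}.

\section{Thermally activated nucleation with vortex-loops}

Let the solid occupy a set $\Omega$ of finite volume $V$ and finite area $A$ (the De Giorgi perimeter, if $\Omega$ is not smooth), in an unbounded liquid.
It may have any shape and any number of pieces.
Both phases are incompressible, so the density is $\rho=\rho_l(1+\epsilon\chi)$, where $\chi=1$ in $\Omega$ and $0$ outside.
Relative to the liquid at rest the energy is $K+U+W$, with
\begin{equation}
K=\frac12\int\rho\,v^2\,d^3x,\qquad U=\sigma A-\Delta G\,V .
\label{energy}
\end{equation}
The work done by the overpressure is contained in $U$.
The term $W$ stands for vortex cores and any other excitations, and we assume only that $W\ge0$.

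By a \emph{history} we mean a family of sets $\Omega(t)$, $0\le t\le t_1$, with $\chi$ continuous in $L^1$, together with a velocity field ${\bf v}$, square integrable over space and time, which conserves mass:
\begin{equation}
\partial_t\rho+\nabla\cdot(\rho{\bf v})=0
\label{cont}
\end{equation}
in the sense of distributions.
A history starts with no solid and ends with a crystal that has $V>0$ and $U\le0$.
We impose no equation of motion and no condition on $\nabla\times{\bf v}$.
Vortices may appear, interact and reconnect, and the solid may split or merge.

By the isoperimetric inequality $U\ge F(r)$, where $V=4\pi r^3/3$.
Every history therefore runs from $r=0$ to $r\ge R_0$, and when $r=R_c$
\begin{equation}
K+U+W\ge\Delta E .
\label{thermal}
\end{equation}
A slowly growing sphere approaches this value, so the thermal barrier is $\Delta E$.

Let us see where the energy gain of Ref.~\cite{gov} has gone.
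There each loop of impulse ${\bf P}$ is credited with an energy $-{\bf P}\cdot{\bf v}$.
Around a sphere at rest write ${\bf v}={\bf v}_0+{\bf v}'$, where ${\bf v}_0=-\epsilon R^2\dot R\,{\bf x}/|{\bf x}|^3$ is the radial inflow.
By (\ref{cont}) the vortex flow ${\bf v}'$ has no net flux through any concentric sphere.
The cross term in $K$ then vanishes:
\begin{equation}
K=\frac12M\dot R^2+\frac{\rho_l}{2}\int v'^2\,d^3x .
\end{equation}
A loop can take energy from the inflow, but that energy must first be supplied, and this cost is absent from the balance in Ref.~\cite{gov}.
In flow through an orifice it is supplied by an external drive.
Here the only source is the work $\Delta G\,V$.
For $R=50$~\AA, $\delta P=30$ mbar and $\sigma=0.2$ erg/cm$^2$, this is $1/400$ of the surface energy.

\section{Quantum nucleation with arbitrary shape and flow}

In the WKB approximation a system with many coordinates tunnels along the path of least Jacobi action \cite{bbw}.
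Our coordinates are the positions of the fluid elements, and the tunneling probability at energy $0\le E<\Delta E$ is $\exp[-S(E)/\hbar]$, where
\begin{equation}
S(E)=\inf_{\rm histories}\;4\int_0^{t_1}\sqrt{K\,[U+W-E]_+}\;dt .
\label{action}
\end{equation}
We take (\ref{action}) as the definition of the exponent, and make no further approximation.
For a sphere in radial flow the integral reduces to (\ref{slk}).
A vortex is counted in $K$ if it is part of the under-barrier motion, and in $W$ if it is carried along as a real flow.
The Magnus force only attaches a phase to each history, which cannot increase the modulus of the sum over histories.

Our main result is the following.
\emph{If the solid is at rest, or moves as one rigid body, then}
\begin{equation}
S(E)=S_{LK}(E)\qquad\text{for all }0\le E<\Delta E .
\label{main}
\end{equation}
\emph{A minimizing history crosses the barrier as a sphere in purely radial flow.
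If the velocity inside the solid is left completely free, and $\rho_s>\rho_l$, then}
\begin{equation}
\sqrt{5\rho_l/6\rho_s}\;S_{LK}(E)\le S(E)\le S_{LK}(E).
\label{free}
\end{equation}
Rigidity restricts only the motion of the solid material.
The shape still changes freely by freezing and melting.

To prove this we need a measure of the size of the nucleus, and the satellite example shows that the volume will not do.
Give the solid a fictitious unit charge density, with potential $u=N*\chi$, where $N({\bf x})=1/4\pi|{\bf x}|$.
Define
\begin{equation}
D=\int_\Omega u=\int_{\mathbb R^3}|\nabla u|^2,\qquad
I=\int_{\mathbb R^3\setminus\Omega}|\nabla u|^2 .
\end{equation}
A sphere of radius $R$ has $D=8\pi R^5/15$ and $I=4\pi R^5/9$.
For any $\Omega$ we now \emph{define} its radius $R$ by
\begin{equation}
D=\frac{8\pi}{15}R^5 .
\label{radius}
\end{equation}
(Lengths based on negative Sobolev norms play a similar role in the coarsening bounds of Kohn and Otto \cite{ko}.)
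We describe the shape by three ratios, all equal to 1 for a sphere:
\begin{equation}
\alpha=\frac{A}{4\pi R^2},\quad
\beta=\frac{3V}{4\pi R^3},\quad
q=\frac{A}{(36\pi V^2)^{1/3}} .
\end{equation}
The isoperimetric inequality states that $q\ge1$, with equality only for a sphere.

We first bound the potential energy.
At given volume a sphere has the largest $D$ (Riesz rearrangement \cite{ll}), so $\beta\ge1$.
Chodosh and Gianocca proved that the minimum of $(A+2\pi D)/V$ over all sets is attained by a sphere (Ref.~\cite{cg}, Corollary 1.2).
After minimizing over dilations \cite{fl}, this says that spheres minimize $A^2D/V^3$, that is $\alpha^2\ge\beta^3$.
Hence $\alpha\ge\beta\ge1$, and
\begin{equation}
U=4\pi\sigma R^2\alpha-\frac{4\pi}{3}\Delta G\,R^3\beta\ \ge\ \alpha F(R).
\label{Ubound}
\end{equation}
In particular every history ends at $R\ge R_0$.
Since $E\ge0$, $W\ge0$ and $\alpha\ge1$, we also have
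\begin{equation}
[U+W-E]_+\ge\alpha\,[F(R)-E]_+ .
\label{pot}
\end{equation}

Next we bound the kinetic energy.
Applying $\nabla N*$ to (\ref{cont}) gives $\epsilon\rho_l\,\partial_t\nabla u=\Pi(\rho{\bf v})$, where $\Pi$ is the orthogonal projection of $L^2$ onto gradients.
Thus $\nabla u$ is an absolutely continuous curve in $L^2$.
So $R(t)$ is continuous, it is locally absolutely continuous where $R>0$, and for almost every such $t$
\begin{equation}
\frac{8\pi}{3}R^4\dot R=\dot D=\frac{2}{\epsilon\rho_l}\int\rho\,{\bf v}\cdot\nabla u .
\label{Ddot}
\end{equation}
Because $\nabla N$ is odd, the contribution of the solid to this integral is
\begin{equation}
\frac{\rho_s}{2}\int_\Omega\!\int_\Omega
[{\bf v}({\bf x})-{\bf v}({\bf y})]\cdot\nabla N({\bf x}-{\bf y})\,d^3x\,d^3y .
\end{equation}
It vanishes for a rigid motion, where ${\bf v}({\bf x})-{\bf v}({\bf y})$ is perpendicular to ${\bf x}-{\bf y}$.
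By the Cauchy--Schwarz inequality the contribution of the liquid is at most $\sqrt{2K\rho_lI}$ in modulus.
Therefore
\begin{equation}
K\ge\frac12M(R)\dot R^2\,\frac{4\pi R^5}{9I} .
\label{Kbound}
\end{equation}

In section IV we prove that every set satisfies
\begin{equation}
I\le\frac{4\pi R^5}{9}\,\frac{\alpha}{\sqrt q} .
\label{key}
\end{equation}
A deformation can therefore reduce the mass by at most a factor $\alpha/\sqrt q$, while by (\ref{pot}) it raises the barrier by at least a factor $\alpha$.
In the product $\alpha$ cancels, and the action of any history is at least
\begin{equation}
2\int_0^{t_1}q^{1/4}\sqrt{2M(R)\,[F(R)-E]_+}\;|\dot R|\,dt .
\label{quant}
\end{equation}
Since $q\ge1$ and $R$ passes through every value from $0$ to $R_0$, this is at least $S_{LK}(E)$.
The LK path is itself a history, so (\ref{main}) follows.

Equality requires the following at almost every time when $F(R)>E$ and $K>0$.
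We need $\dot R>0$, $q=1$ and $W=0$.
We also need equality in (\ref{Kbound}), so that the solid is at rest and ${\bf v}$ is a multiple of $\nabla u$ in the liquid.
This is a sphere in radial flow.
Equation (\ref{quant}) also gives the price of a deformation: a nucleus that keeps $q\ge q_0$ has an action of at least $q_0^{1/4}S_{LK}$.

If the solid may move in any way, the integral in (\ref{Ddot}) is at most $\sqrt{2K\rho_sD}$ in modulus.
This gives $K\ge(5\rho_l/6\rho_s)\,M\dot R^2/2$, which together with (\ref{pot}) and $\alpha\ge1$ proves (\ref{free}).
For $\epsilon=0.1$ the factor in (\ref{free}) is $0.87$.
This case includes crystallites that drift independently of each other.

\section{Field energy outside the nucleus}

We now prove (\ref{key}).
It is equivalent to the statement that spheres maximize the scale-invariant ratio
\begin{equation}
Q(\Omega)=\frac{I}{A^{1/2}\,V^{1/3}\,D^{3/5}} .
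\end{equation}
We show that a maximizer exists, that it is smooth, and that it is a sphere.

We begin with the effect of a small change of the set.
If $|f|\le1$ and $\int|f|=m$, then
\begin{equation}
|N*f|\le Cm^{2/3},\qquad|\nabla N*f|\le Cm^{1/3},
\label{sup}
\end{equation}
since the integrals of $N$ and $|\nabla N|$ against $|f|$ are largest when $|f|$ fills a ball around the singularity.
Write $I=D-J$, with $J=\int\chi|\nabla u|^2$, and replace $\chi$ by the characteristic function $\chi+f$ of another set.
With $u_f=N*f$ the changes are exactly
\begin{align*}
\delta D&=2\int fu+\int fu_f ,\\
\delta J&=\int f\,(|\nabla u|^2+2w)+2\int f\,\nabla u\cdot\nabla u_f\\
&\quad+\int(\chi+f)|\nabla u_f|^2 ,
\end{align*}
where
\begin{equation}
w({\bf y})=\int_\Omega\nabla u({\bf x})\cdot\nabla N({\bf x}-{\bf y})\,d^3x .
\end{equation}
Using (\ref{sup}) and $\int|\nabla u_f|^2=\int fu_f$, we find for $m\le1$
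\begin{equation}
\begin{split}
\delta D&=2\int fu+O(m^{5/3}),\\
\delta I&=\int f\,(2u-|\nabla u|^2-2w)+O(m^{4/3}).
\end{split}
\label{var}
\end{equation}
The functions $u$, $\nabla u$ and $w$ are convolutions of $N$ or $\nabla N$ with bounded integrable functions.
They are therefore bounded and H\"older continuous.
In particular $D$ and $I$ are continuous under $L^1$ convergence of sets.

\emph{Existence.}
Fix the volume at $4\pi/3$.
Then $I\le D\le8\pi/15$, so $Q\le CA^{-1/2}$, while $A\ge4\pi$.
Hence $Q_*=\sup Q$ is finite, and a maximizing sequence $\Omega_n$ has bounded area.
We use the compactness results of Frank and Lieb (Ref.~\cite{fl}, Proposition 2.1 and Lemmas 2.2, 2.3).
After translations and passage to a subsequence, $\Omega_n$ splits into disjoint parts $\Omega_n^1$ and $\Omega_n^2$, the second possibly empty, such that:

(i) $\Omega_n^1$ converges in $L^1$ to a set $\Omega$ of positive volume;

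(ii) $A(\Omega_n)\ge A(\Omega)+A(\Omega_n^2)+o(1)$;

(iii) the integral of $|{\bf x}-{\bf y}|^{-\lambda}$ over $\Omega_n^1\times\Omega_n^2$ tends to zero for $0<\lambda<3$.

By (iii) with $\lambda=1$, $D$ is additive over the two parts in the limit.
So is $J$.
Indeed, if $u_1,u_2$ are the potentials of the parts, then by (\ref{sup}) the cross terms in $J$ are at most a constant times $\int_{\Omega_n^1}|\nabla u_2|+\int_{\Omega_n^2}|\nabla u_1|$, which tends to zero by (iii) with $\lambda=2$.

Let $A,V,D,I$ refer to $\Omega$, and let primes denote the limits for $\Omega_n^2$ along a further subsequence.
Then
\begin{multline*}
Q_*(A+A')^{1/2}(V+V')^{1/3}(D+D')^{3/5}\le I+I'\\
\le Q_*\left(A^{1/2}V^{1/3}D^{3/5}+A'^{1/2}V'^{1/3}D'^{3/5}\right).
\end{multline*}
Put $x=A/(A+A')$, $y=V/(V+V')$ and $z=D/(D+D')$, all in $(0,1]$.
The inequality becomes
\[
1\le x^{\frac12}y^{\frac13}z^{\frac35}+(1-x)^{\frac12}(1-y)^{\frac13}(1-z)^{\frac35}.
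\]
If $y<1$, the right side is strictly less than $\sqrt{xz}+\sqrt{(1-x)(1-z)}\le1$, which is impossible.
So $V'=0$ and $\Omega_n\to\Omega$ in $L^1$.
By (ii) and the continuity of $D$ and $I$, the set $\Omega$ is a maximizer.

\emph{Smoothness.}
By maximality and (\ref{var}), there is a constant $\Lambda$ such that changing $\Omega$ on a set of small volume $m$ lowers its area by at most $\Lambda m$.
Thus $\Omega$ is an almost-minimizer of area.
In three dimensions such a set has a $C^{1,\gamma}$ boundary, and it fills a fixed fraction of every small ball centered on that boundary (Ref.~\cite{maggi}, chs.~21, 26, 28).
Since its volume is finite, it is bounded.
The condition $\delta\ln Q=0$ reads
\begin{equation}
\frac{H}{2A}+\frac1{3V}+\frac{6u}{5D}=\frac{2u-|\nabla u|^2-2w}{I}
\quad\text{on }\partial\Omega ,
\label{el}
\end{equation}
where $H$ is the sum of the principal curvatures.
It shows that $H$ is H\"older continuous, so by Schauder theory the boundary is $C^{2,\gamma}$.

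\emph{The shape.}
Following Ref.~\cite{cg}, we average (\ref{el}) with the surface charge of a conductor.
Let $X$ be the unbounded component of the exterior of $\Omega$, and let $\Sigma\subset\partial\Omega$ be its boundary, which need not be connected.
Let $\phi$ be harmonic in $X$, zero at infinity, and equal to $1$ outside $X$.
It is $C^2$ in $X$ up to $\Sigma$.
Its surface charge $g=|\nabla\phi|$ is positive on $\Sigma$ by Hopf's lemma, and we write $\int_\Sigma g=4\pi c$.
Since $\phi({\bf x})=\int_\Sigma N({\bf x}-{\bf y})g({\bf y})$, exchanging the order of integration gives
\begin{equation}
\int_\Sigma ug=\int_\Omega\phi=V,\quad
\int_\Sigma wg=\int_\Omega\nabla u\cdot\nabla\phi=0 .
\label{avg}
\end{equation}
The term $w$, which we could not otherwise control, has dropped out.

The other two averages follow from one property of harmonic functions \cite{sw}.
Let $\psi$ be harmonic, with Hessian $\psi_{ij}$, and put $s=(|\nabla\psi|^2+\eta)^{1/2}$ with $\eta>0$.
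Then $s\nabla^2s=\sum\psi_{ij}^2-|\nabla s|^2$.
Each eigenvalue of a traceless symmetric $3\times3$ matrix has a square at most $2/3$ of the sum of the three squares.
So $|\nabla s|^2\le\frac23\sum\psi_{ij}^2$, and
\begin{equation}
2s\nabla^2s\ge|\nabla s|^2 ,
\label{kato}
\end{equation}
which says that $\sqrt s$ is subharmonic.

First take $\psi=u$ and let $\eta\to0$.
The function $|\nabla u|^{1/2}$ is subharmonic in $X$ and behaves as $(V/4\pi)^{1/2}/|{\bf x}|$ at infinity.
It lies below the decaying harmonic function with the same values on $\Sigma$.
By Green's identity the latter behaves as $(4\pi|{\bf x}|)^{-1}\int_\Sigma|\nabla u|^{1/2}g$.
Hence $\int_\Sigma|\nabla u|^{1/2}g\ge(4\pi V)^{1/2}$, and H\"older's inequality gives
\begin{equation}
\int_\Sigma|\nabla u|^2g\ge\frac{(4\pi V)^2}{(4\pi c)^3}=\frac{V^2}{4\pi c^3}.
\label{field}
\end{equation}

Next take $\psi=\phi$, and let ${\bf Y}=\nabla s-2s\nabla\phi/\phi$.
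By (\ref{kato})
\[
\nabla\cdot{\bf Y}=\nabla^2s-\frac{2\nabla s\cdot\nabla\phi}{\phi}+\frac{2s|\nabla\phi|^2}{\phi^2}
\ge\frac{|{\bf Y}|^2}{2s}\ge0 .
\]
The flux of ${\bf Y}$ through $\Sigma$, along the normal ${\bf n}$ pointing into $X$, is thus at most its flux through a large sphere of radius $L$.
Now let $\eta\to0$.
On the sphere ${\bf Y}=O(L^{-3})$, so that flux vanishes as $L\to\infty$.
On $\Sigma$ we have $\partial_n\phi=-g$, and Laplace's equation gives $\partial_n|\nabla\phi|=-Hg$, so ${\bf Y}\cdot{\bf n}=2g^2-Hg$.
We obtain
\begin{equation}
\int_\Sigma Hg\ge2\int_\Sigma g^2\ge\frac{2(4\pi c)^2}{A}.
\label{curv}
\end{equation}
The first inequality is due to Agostiniani and Mazzieri \cite{am}, and the second is Cauchy--Schwarz.

We have $V=4\pi/3$ and $A=4\pi q$.
Write $D=(8\pi/15)\bar D$ and $I=(4\pi/9)\bar I$, so that $\bar D=\bar I=1$ for the sphere.
Multiply (\ref{el}) by $g$, integrate over $\Sigma$, and insert (\ref{avg}), (\ref{field}) and (\ref{curv}):
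\begin{equation}
\frac6{\bar I}\ge\frac{c^2}{q^2}+c+\frac3{\bar D}+\frac1{c^3\bar I}
\ge\frac{6}{(q^2\bar D^3\bar I)^{1/6}} .
\end{equation}
The last step is the inequality of arithmetic and geometric means for six terms, three of which equal $1/\bar D$.
The unknown capacitance $c$ cancels in their product.
Thus $\bar I^5\le q^2\bar D^3$, and
\begin{equation}
1\le\frac{Q_*}{Q({\rm sphere})}=\frac{\bar I}{q^{1/2}\bar D^{3/5}}\le q^{-1/10}.
\end{equation}
This forces $q=1$, so the maximizer is a sphere.
The proof of (\ref{key}), and with it of (\ref{main}), is complete.

\section{Nucleation on a wall}

In the experiments the crystal forms on a substrate, and Ref.~\cite{gov} appeals to surface cavities that favor vortices.
Let the helium fill an unbounded region with a fixed, piecewise smooth wall of any shape, and let the solid be at rest.
The surface energy is $\sigma$ per unit area of contact with the liquid, and $-\sigma\cos\theta$ per unit area of contact with the wall.
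Here $\theta$ is the local Young angle, measured through the solid.

Suppose that $\theta\ge\theta_0>90^\circ$ everywhere.
Every part of the boundary of $\Omega$ then costs at least $\sigma|\cos\theta_0|$, so
\begin{equation}
U\ge\sigma|\cos\theta_0|\,A-\Delta G\,V .
\end{equation}
Replace the wall, formally, by liquid at rest.
No mass crosses the wall, so (\ref{cont}) holds in all of space.
We obtain a history of the bulk problem with surface tension $\sigma|\cos\theta_0|$, and the excess surface energy can be included in $W$.
Since $\Delta E\propto\sigma^3$ and $S_0\propto\sigma^4$, Eqs.~(\ref{thermal}) and (\ref{main}) give
\begin{equation}
\Delta E_{\rm wall}\ge|\cos\theta_0|^3\Delta E,\quad
S_{\rm wall}(0)\ge\cos^4\!\theta_0\,S_0 .
\label{wall}
\end{equation}
These bounds hold for any roughness and any vortices.

For a flat wall with $\theta\ge90^\circ$ we can instead drop the wall energy and add the mirror image of the solid and of the flow.
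This doubles both $K$ and $U$, so that $S_{\rm wall}(E)\ge\frac12S_{LK}(2E)$.
At $\theta=90^\circ$ a hemisphere attains this bound, and is therefore the exact optimum.

\section{Comparison with experiments in $^4$He}

At temperature $T$ the rate of thermally assisted tunneling is proportional to $e^{-B}$, where $B$ is the minimum over $E$ of $E/k_BT+S(E)/\hbar$.
By (\ref{main}) this is now a problem about spheres, for which
\begin{equation}
S_{LK}(E)\ge S_0\,(1-E/\Delta E).
\label{chord}
\end{equation}
To check this, put $x=R/R_0$ and $y=(x-\frac23)(x+\frac13)^{1/2}$, so that $\Delta E-F=4\pi\sigma R_0^2y^2$.
Define $y_E>0$ by $\Delta E-E=4\pi\sigma R_0^2y_E^2$.
Then
\[
S_{LK}(E)\propto y_E^2\int_0^1[\mu(y_Ez)+\mu(-y_Ez)]\sqrt{1-z^2}\,dz ,
\]
where $\mu(y)=x^{3/2}dx/dy=\frac23[x(x+\frac13)]^{1/2}$.
The derivative $d\mu/dy=\frac29(2x+\frac13)x^{-3/2}$ decreases, so $\mu$ is concave.
The bracket is therefore smallest at the largest $y_E$, which is at $E=0$.
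This proves (\ref{chord}).

Equality holds in (\ref{chord}) at both ends, and so
\begin{equation}
B=\min\left(\frac{\Delta E}{k_BT},\frac{S_0}{\hbar}\right),\qquad
k_BT_q=\frac{\hbar\,\Delta E}{S_0}.
\label{B}
\end{equation}
The crossover temperature $T_q$ of the spherical theory \cite{lk} thus remains exact when all shapes and flows are allowed.
It does not depend on the vortex core radius, in contrast to the estimate of Ref.~\cite{gov}.

Table~\ref{tab} lists these quantities at the two measured overpressures.
The under-barrier speed of the interface at $R_c$ is $(\sigma/\rho_l\epsilon^2R_0)^{1/2}\simeq3$--$6$ m/sec, which is less than 2\% of the speed of sound.
The nuclei are microns in size.
A sharp interface and incompressible flow are therefore good approximations here.

On copper and glass the contact angle of solid $^4$He is about $135^\circ$ \cite{balibar}.
By (\ref{wall}) a wall with this Young angle retains at least $0.35$ of the barrier and $1/4$ of the action.
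At either pressure, and at any temperature below 2 K, we then have $B>4\times10^7$.
An observable rate needs $B\lesssim10^2$.
By (\ref{wall}) and (\ref{B}), nucleation from the pure liquid at rest can reach this value only if the Young angle is below $91^\circ$ somewhere on the wall.

Vortices that are present \emph{before} the nucleus forms are a different matter, and are known to help cavitation \cite{maris}.
If they make an energy $E$ available, they lower the barrier by at most $E$.
By (\ref{chord}) they lower the bulk action by at most the fraction $E/\Delta E$.
To account for the data they would have to deliver some $10^8$--$10^9$ K to a single nucleus.

\section{Conclusion}

We have shown that no deformation of the nucleus, and no arrangement of vortices created with it, lowers the tunneling exponent below the Lifshitz--Kagan value.
The proof uses neither the quantum of circulation nor the core size, so it applies to $^3$He as far as the model (\ref{energy}) does.
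With $\rho_s=0$ and $\Delta G$ equal to the applied tension, it also proves that the spherical bubble is optimal in thin-wall quantum cavitation.
In that case the interior drops out of (\ref{Ddot}) and no condition on its motion is needed.
For an anisotropic crystal the lower bounds hold with $\sigma$ replaced by its smallest value.

The results concern the exponent, for a sharp interface and incompressible phases.
They do not give the prefactor, and they are not meant for overpressures at which the nucleus is of atomic size.
For independently moving crystallites we have only the bound (\ref{free}), and whether the remaining 13\% can be removed is open.

We have not derived the measured barrier of tens of Kelvin.
We have excluded self-generated vortices, and the roughness of a wall that repels the solid, as its cause.
This supports the seeds and solid-favoring impurities of Refs.~\cite{ruutu,bms}.
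It suggests that the threshold should respond strongly to cleaning or coating the walls, and hardly at all to the density of remanent vortices.

\begin{table}[h]
\caption{Measured critical overpressure and barrier parameter $E_0$, as quoted in Ref.~\cite{gov}, and the bulk values from Eqs.~(\ref{s0}), (\ref{thermal}) and (\ref{B}). We use $\sigma=0.2$ erg/cm$^2$, $\epsilon=0.1$ and $\rho_l=0.17$ g/cm$^3$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Experiment&$\delta P_c$&$E_0$&$\Delta E$&$S_0/\hbar$&$T_q$\\
 &mbar&K&K& &$\mu$K\\ \hline
Ref.~\cite{ruutu}&5&50&$3.9\times10^9$&$4.6\times10^{15}$&0.85\\
Ref.~\cite{sasaki}&20&30&$2.4\times10^8$&$3.6\times10^{13}$&6.8\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
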